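\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\pr}{{\sf pr}}
\newcommand{\conv}{{\sf conv}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\const}{{\rm const}}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[CR-functions on wedges]{Extension of CR-functions on wedges by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

According to a theorem of {\sc Boggess-Polking} \cite{BP82}, whose hypersurface case goes back to {\sc Lewy} \cite{L56}, the Levi form of a generic submanifold $M\subset\C^N$ supplies directions in which every CR-function on $M$ extends holomorphically. When the functions are given only on a wedge $V$ in $M$, some of these directions may be lost. This was discovered by {\sc Eastwood-Graham} \cite{EG99,EG01}, and {\sc Zaitsev-Zampieri} \cite{ZZ1} then found a condition under which a direction survives. Here we give a short self-contained proof of their theorem. It needs neither Bishop's equation nor an edge-of-the-wedge theorem, and it works for $M$ of class $C^2$.

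Let $V$ have edge $E$ and closed tangent cone $C_pV$ at $p$ (the definitions are in \S\ref{basic}). The edge is {\em generic} if $T_pE+iT_pE=\C^N$. Let $\pr\colon\C^N\to\C^N/T_pM$ be the projection. For $w\in T^c_pM:=T_pM\cap iT_pM$, let $L(w)\in\C^N/T_pM$ be the value of the Levi form at $(w,w)$, and let $\gamma_w$ be the opening angle of $\C w\cap C_pV$. Put
$$
\G_p^{\pi/2}:=\conv\{L(w):\gamma_w>\pi/2\},\qquad \G:=\text{the interior of }\G_p^{\pi/2}.
$$
The statement also mentions {\em regular} wedges (Definition~\ref{regular}). These include all wedges in the usual sense, that is, products of $E$ with a cone in some $C^2$ coordinates.

\begin{Thm}\label{main}
Let $E\subset M$ be generic $C^2$-smooth submanifolds of $\C^N$, let $V$ be a wedge in $M$ with edge $E$ at $p$, and assume $\G\ne\emptyset$. There are a wedge $V'$ in $\C^N$ with edge $E$ at $p$ and an open set $\Omega\supset V'$, to which every continuous CR-function on $V$ extends holomorphically, such that
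\begin{enumerate}
\item[(i)] $\overline\Omega$ contains a neighborhood of $p$ in $V$, and $\Omega=V'$ if $V$ is regular;
\item[(ii)] $\pr(C_pV')\supset\G$, so that the closure of $\pr(C_pV')$ contains $\G_p^{\pi/2}$.
\end{enumerate}
The extension is continuous up to $V$, and up to $E\cup V$ if the given function is continuous up to $E$.
\end{Thm}

This is \cite[Theorem~1.1]{ZZ1} with $C^4$ lowered to $C^2$ and with two corrections. The conclusion is worded there with $\G_p^{\pi/2}$ in place of its interior, and with $\Omega=V'$ for all wedges, regular or not. The two examples below show that these literal readings are false, so neither proviso can be removed. The examples are not used in the proof.

Both rest on one observation. Let $V'$ be a wedge of extension as above. By the cone property, one component $V''$ of $V'$ contains all points of $V'$ near $p$. {\em If $g$ is holomorphic near $V''\cup V\cup E$ and $\Re g\ge0$ on $V$, then $\Re g\ge0$ on $V''$.} Indeed, let $\Re c<0$ and let $F$ extend $1/(g-c)$. Then $(g-c)F-1$ vanishes on $E$, and a holomorphic function on a connected wedge with zero continuous boundary values on a generic edge vanishes identically \cite{P74}. Below $y_j=\Im z_j$.

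\begin{Exa}
Let $M:=\{y_3=y_1^2,\ y_4=y_2^2+y_1^3\}\subset\C^4$, $V:=M\cap\{y_1>0\}$, $E:=M\cap\{y_1=0\}$ and $p=0$. Here $\G\neq\emptyset$, and $\G_0^{\pi/2}$ contains the direction $(y_3,y_4)=(1,0)$. For every $\delta>0$ we have
$$y_4-2\delta y_3+\delta^2y_1=y_2^2+y_1(y_1-\delta)^2\ge0\quad\text{on } V.$$
Hence the left-hand side is nonnegative on $C_0V'$. Taking $\delta$ small shows that no vector of $C_0V'$ projects to $(1,0)$.
\end{Exa}

\begin{Exa}
Let $M$ be the unit sphere in $\C^3$, $p:=(0,0,1)$, $E:=M\cap\{y_1=y_2=0\}$, and
$$V:=\{z\in M: y_1>0,\ y_2>y_1\,\dist(z,P)\},\quad P:=\{(i\sin\tfrac1k,0,\cos\tfrac1k):k\ge1\}.$$
The Lipschitz constant of $y_1\dist(z,P)$ tends to $0$ at $p$. So $V$ is a wedge with $C_pV=T_pM\cap\{y_1,y_2\ge0\}$, and $\G$ is the inner normal ray. For $q\in P\subset\overline V$ put $\ell:=1-\langle z,q\rangle$ and $g:=\ell-iz_2$. On $V$ we have
$$\Re\ell=\tfrac12|z-q|^2,\qquad \Re g\ge c|z-q|,\qquad |g|\le2|z-q|.$$
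Hence $\Re(g^\beta-c'\ell)\ge0$ on $V$ for some $1<\beta<2$ and $c'>0$. The observation gives first $\Re g>0$ and then $\Re(g^\beta-c'\ell)\ge0$ on $V''$. Suppose that $\overline{V'}$ contained a neighborhood of $p$ in $V$. Take $e$ in the interior of $C_pV'$ pointing into the ball, and $q$ near $p$. Then $q+te\in V''$ for small $t>0$. But at these points $g^\beta=O(t^\beta)$ and $\Re\ell\ge ct$, a contradiction.
\end{Exa}

The proof in \cite{ZZ1} has two steps. The first gives extension to an {\em $\alpha$-wedge}, a region whose height over $x\in V$ is $\dist(x,\partial V)^\beta$ with $\beta=1/\alpha<2$. It depends on the theory of Bishop's equation for nonsmooth discs in \cite{ZZ2}. The second makes the height linear by attaching discs to a deformation of $M$. Different directions are then combined through a parameter version of {\sc Tumanov}'s proof \cite{T96} of the {\sc Ajrapetyan-Henkin} theorem \cite{AH81}. Earlier special cases are due to {\sc Baracco-Zampieri} (see the introduction of \cite{ZZ1}) and to {\sc Eastwood-Graham}.

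We keep the two-step plan of \cite{ZZ1} and its use of the inequality $\beta<2$, but we attach no disc to any manifold. The first step becomes the second derivative test for a plurisubharmonic function on an explicit compact set. This test is familiar from the maximum principle on CR-manifolds \cite{EHS76,I86}. It yields exact directions, and these can be added simply because hulls commute with translations. The second step then has an open target, so that one explicit disc suffices, much as in the local Bochner tube theorem \cite{K72}. The remaining ingredient is the approximation method of {\sc Baouendi-Treves} \cite{BT81}, for which we include a proof on wedges.

\section{Preliminaries}\label{basic}

For an open cone $C$, the notation $\Lambda\Subset C$ means that $\Lambda$ is a closed cone with $\Lambda\setminus\{0\}\subset C$.

\begin{Def}[\cite{ZZ1}]
Let $V\subset M$ be open and $p\in\partial V$. We say that $V$ has the {\em cone property} for an open cone $C\subset T_pM$ if, in local coordinates and for each $\Lambda\Subset C$, we have $x+y\in V$ whenever $x\in V$ is near $p$ and $y\in\Lambda$ is near $0$. The largest such $C$ is convex, and its closure is $C_pV$. We call $V$ a {\em wedge with edge $E$ at $p$} if $E\subset\partial V$ near $p$ and $T_pE\subset C_pV$.
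\end{Def}

The inclusion $T_pE\subset C_pV$ is stated in \cite{ZZ1} as a property of all wedges and is used throughout that paper. We have made it part of the definition.

\begin{Def}\label{regular}
The wedge $V$ is {\em regular} if for $q\in V$ near $p$ there are subspaces $\Pi_q\subset T_qM$, tending to $T_pE$ as $q\to p$, with $\dist(q+e,V)\le\const\,|e|^2$ for $e\in\Pi_q$, uniformly in $q$.
\end{Def}

Take $C^2$ coordinates $(s,y)$ on $M$ with $E=\{y=0\}$. A wedge of the form $\{y\in\Sigma\}$ is regular: let $\Pi_q$ be tangent to $\{y=y(q)\}$. Choosing for $\Sigma$ a thin convex cone, we see that, near $p$, every wedge contains a regular one with the same edge.

From now on we are in the setting of Theorem~\ref{main}, and $M$ has positive codimension (otherwise take $V'=V$). Choose complex affine coordinates with $p=0$ and $\R^N\subset T_0E$. Put $T:=T_0M$ and identify $\C^N/T$ with $\cN:=T^\perp$. Near $0$ the manifold $M$ is parametrized by $\Phi(x)=x+h(x)$, $x\in T$, where $h$ takes values in $\cN$, $h(0)=0$ and $h'(0)=0$. Up to a positive factor,
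$$L(w)=h''(0)(w,w)+h''(0)(iw,iw).$$
We write $(x,\rho)$ for the point $\Phi(x)+\rho$, $\rho\in\cN$, and use $\Phi$ to identify subsets of $T$ and of $M$. The {\em hull} $\widehat K$ of a compact set $K$ is its polynomial hull in $\C^N$. The letter $c$ stands for various positive constants.

Let $C$ be the interior of $C_0V$. Then $C+T_0E=C$, and $0\notin C$ because $0\notin V$. For an open subset $A$ of $T$ or $\cN$, let $d_A$ be the distance to its complement, and put $d:=d_V$. Note that $d(x)\le|x|$. For each $\Lambda\Subset C$,
\begin{equation}\label{dist}
d(x+y)\ge d(x)+\tfrac12d_C(y)\ge d(x)+c|y|\quad\text{for small }x\in\overline V,\ y\in\Lambda .
\end{equation}
To see this for $x\in V$, apply the cone property to the ball of radius $d(x)$ about $x$ and the ball of radius $\frac12d_C(y)$ about $y$. The case $x\in\overline V$ follows by continuity.

\section{The angle condition in terms of quadratic forms}

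Call a real quadratic form $Q$ on $T$ {\em admissible} if it has signature $(1,\dim T-1)$ and one half $\Lambda_Q$ of the double cone $\{Q\ge0\}$ satisfies $\Lambda_Q\Subset C$. Put
$$W_Q:=\{w\in T_0^cM:Q(w)+Q(iw)>0\},\qquad \G_Q:=\text{the interior of }\conv L(W_Q).$$

\begin{Lem}\label{angle}
The convex hull of the cones $\G_Q$, with $Q$ admissible, contains $\G$.
\end{Lem}

\begin{proof}
Let $w\ne0$ and $\gamma_w>\pi/2$. After a rotation of $w$, which preserves $L(w)$, we have $\zeta w\in\overline C$ for all $\zeta$ in a sector $\Re\zeta\ge\lambda|\Im\zeta|$ with $0<\lambda<1$. As $E$ is generic and $C+T_0E=C$, there is $v\in C$ with $iv\in T_0E$. For $s>0$, the vector $w':=w+sv\in T_0^cM$ satisfies $\zeta w'\in C$ for all $\zeta\ne0$ in the sector. Decompose $x\in T$ as $\zeta w'+x^\perp$ with $x^\perp\perp\C w'$. For large $R$ the form
$$Q(x):=(\Re\zeta)^2-\lambda^2(\Im\zeta)^2-R|x^\perp|^2$$
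is admissible, and $w'\in W_Q$ because $\lambda<1$.

The values of the polynomial map $L$ span $\cN$, since $\G\neq\emptyset$. Hence so do its values on the nonempty open cone $W_Q$. The convex cone $\conv L(W_Q)$ therefore has interior points, and $L(w')\in\overline{\G_Q}$. Letting $s\to0$, we find that the closure of the open convex set $\conv\bigcup_Q\G_Q$ contains $\G_0^{\pi/2}$. So the set itself contains $\G$.
\end{proof}

\section{Approximating CR-functions on wedges}

\begin{Lem}\label{approx}
There is a closed ball $B\subset T$ about $0$ such that every continuous CR-function $f$ on $V$ is the limit of entire functions $f_k$, uniformly on compact subsets of $V\cap B$. If $f$ is continuous up to $E$, the convergence is uniform on compact subsets of $(V\cup E)\cap B$.
\end{Lem}

\begin{proof}
Fix $v\in C$ with $|v|=1/10$. The vectors $s+|s|v$, $s\in\R^N$, form a cone $\Subset C$. Fix a small $r>0$. By \eqref{dist}, for small $y\in V$ the Lipschitz chain
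$$\sigma_y(s):=\Phi(y+s+|s|v),\qquad |s|\le r,$$
lies in $V$, and its boundary lies in a compact subset of $V$ independent of $y$. Fix $x_0:=\eta v$ with $0<\eta\ll r$. Let $x\in V$ with $|x|\ll\eta$, and put $z:=\Phi(x)$. The segment $[x,x_0]$ lies in $V$ by the cone property. Write $\zeta^2=\sum\zeta_j^2$. Since $h'(0)=0$, for $y\in[x,x_0]$ we have
\begin{equation}\label{gauss}
|\sigma_y(s)-z-s|\le\tfrac15|s|,\quad \Re(\sigma_y(s)-z)^2\ge\tfrac12|s|^2\qquad\text{if $y=x$ or $|s|=r$.}
\end{equation}

Define entire functions of $z$ by
$$f_k(z):=\int_{\sigma_{x_0}}f\mu_k,\qquad \mu_k:=(k/\pi)^{N/2}e^{-k(\zeta-z)^2}d\zeta_1\wedge\dots\wedge d\zeta_N.$$
The CR-equations say that the continuous form $f\mu_k$ is closed on $V$ in the sense of distributions. Mollifying it in the chart shows that Stokes' formula holds on Lipschitz chains. Moving $y$ from $x_0$ to $x$ and using \eqref{gauss} on $|s|=r$, we get $f_k(z)=\int_{\sigma_x}f\mu_k+o(1)$ as $k\to\infty$. Deforming $\sigma_x$ linearly in $\C^N$ to $s\mapsto z+s$, we get in the same way $\int_{\sigma_x}\mu_k=1+o(1)$. Both errors are uniform in $x$. Therefore
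$$|f_k(z)-f(z)|\le\const\cdot k^{N/2}\!\int_{|s|\le r}\!e^{-k|s|^2/2}|f(\sigma_x(s))-f(z)|\,ds+o(1)(1+|f(z)|).$$
If $f$ is continuous up to $E$, this inequality passes to $x\in E$, which is the limit of $x+tv\in V$. When $x$ runs over a compact set $K$ as in the statement, the chains $\sigma_x$ fill a compact subset of $V\cup K$, where $f$ is uniformly continuous. So the right-hand side tends to $0$ uniformly on $K$.
\end{proof}

\section{Filling $\alpha$-wedges by the maximum principle}

The next lemma is the heart of the proof. We write $\Lambda_Q(r):=\{x\in\Lambda_Q:|x|\le r\}$.

\begin{Lem}\label{barrier}
Let $Q$ be admissible, $b\in\G_Q$, and $a$ an interior vector of $\Lambda_Q$. There exist $1<\beta<2$ and $r_0>0$ such that, for each $0<r\le r_0$ and some $\eps=\eps(r)>0$, the hull of $q+\Lambda_Q(r)$ contains $(q+ta,sb)$ whenever
$$|q|\le r_0,\qquad 0\le t\le\eps,\qquad 0\le s\le\eps t^\beta.$$
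\end{Lem}

\begin{proof}
A linear functional $\xi\ne0$ on $\cN$ with $\xi(b)\ge0$ is positive somewhere on the open set $\G_Q$, hence somewhere on $L(W_Q)$. By compactness there is a finite set $W\subset W_Q$ with
\begin{equation}\label{choice}
\max_{w\in W}\xi(L(w))\ge c|\xi|\quad\text{whenever }\xi(b)\ge0.
\end{equation}

For $0<\delta<1$ consider the barrier
$$\psi(x):=r\,Q(x)\big(|x|^{-\delta}-r^{-\delta}\big),\qquad x\in\Lambda_Q(r).$$
It is continuous and vanishes on the boundary of $\Lambda_Q(r)$. In the interior it is smooth and positive, $\psi'=O(r)$, and
$$\psi''(x)(X,X)=r|x|^{-\delta}\big(2Q(X)+O(\delta)|X|^2\big)-2r^{1-\delta}Q(X).$$
Since $Q(w)+Q(iw)>0$ on $W$, we can fix $\delta$, independently of $r$, so small that
\begin{equation}\label{sub}
\psi''(X,X)+\psi''(Y,Y)\ge-\const\cdot r^{1-\delta}\quad\text{for $(X,Y)$ near $(w,iw)$, $w\in W$.}
\end{equation}
Put $\beta:=2-\delta$. As $\psi(ta)\ge\eps t^\beta$ for small $t$, it is enough to show that the compact set
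$$D:=\{(q+x,sb):x\in\Lambda_Q(r),\ 0\le s\le\psi(x)\}$$
lies in the hull of its base $q+\Lambda_Q(r)$. For this we show that every smooth strictly plurisubharmonic function $u$ attains its maximum over $D$ on the base. (Then take $u=|P|^2+\eta|z|^2$, with $P$ a polynomial, and let $\eta\to0$.)

Suppose that the maximum is attained at a point $z$ off the base. Then $z=\Psi(x_0)$, where $x_0$ is interior to $\Lambda_Q(r)$ and
$$\Psi(x):=\Phi(q+x)+\theta\psi(x)b\in D\qquad\text{for some }0<\theta\le1.$$
Let $\xi$ be the restriction of $du(z)$ to $\cN$. Since $z-sb\in D$ for small $s>0$, we have $\xi(b)\ge0$. Choose $w\in W$ with $\xi(L(w))\ge c|\xi|$, by \eqref{choice}.

Below, $o(1)$ refers to $r_0\to0$ and is uniform in all the other data. The derivative $\Psi'=\Psi'(x_0)$ differs by $o(1)$ from the inclusion $T\subset\C^N$. Since $T+iT=\C^N$, there are $X=w+o(1)$ and $Y=iw+o(1)$ in $T$ with $\Psi'Y=i\Psi'X\ne0$. Now $u\circ\Psi$ has a local maximum at $x_0$, while $u''(Z,Z)+u''(iZ,iZ)>0$ for $Z\neq0$. Hence
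\begin{align*}
0&\ge(u\circ\Psi)''(X,X)+(u\circ\Psi)''(Y,Y)\\
&>\xi\big(h''(X,X)+h''(Y,Y)\big)+\theta\,\xi(b)\big(\psi''(X,X)+\psi''(Y,Y)\big)\\
&\ge(c-o(1))|\xi|,
\end{align*}
where the last line uses the choice of $w$ and \eqref{sub}. For small $r_0$ this is a contradiction.
\end{proof}

\begin{Pro}\label{alpha}
For each $\G'\Subset\G$ there exist $1<\beta<2$ and $\eps>0$ such that, if
$$x\in V,\qquad |x|\le\eps,\qquad \rho\in\G',\qquad |\rho|\le\eps\, d(x)^\beta,$$
then $(x,\rho)$ lies in the hull of $\{x'\in B: d(x')\ge\frac12d(x),\ d(x')\ge|x'-x|^2\}$.
\end{Pro}

\begin{proof}
By Lemma~\ref{angle}, the unit vectors of $\G'$ lie in the convex hull of finitely many $b_j\in\G_{Q_j}$, $1\le j\le n$. Thus $\rho=\sum s_jb_j$ with $0\le s_j\le|\rho|$. Apply Lemma~\ref{barrier} to each $b_j$, with a unit vector $a_j$ and a common radius $r$ much smaller than all the $r_0$. Let $\beta$ be the largest exponent obtained. Put $t:=d(x)/2n$, $q:=x-t\sum a_j$, and
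$$D_k:=\Big\{\Big(q+\sum_{j\le k}\lambda_j+t\sum_{j>k}a_j,\ \sum_{j>k}s_jb_j\Big):\lambda_j\in\Lambda_{Q_j}(r)\Big\},\qquad 0\le k\le n.$$
Let $\eps$ be small. Then Lemma~\ref{barrier} for $b_k$, followed by the translation of $\C^N$ by $\sum_{j>k}s_jb_j$, gives $D_{k-1}\subset\widehat{D_k}$. As $D_0=\{(x,\rho)\}$, we obtain $(x,\rho)\in\widehat{D_n}$.

Finally, $|q-x|\le\frac12d(x)$. So for $x'=q+\sum\lambda_j\in D_n$ the inequality \eqref{dist} gives
$$d(x')\ge\tfrac12d(x)+c\sum|\lambda_j|\ge c|x'-x|,$$
with $c$ independent of $r$. For small $r$ and $\eps$ this implies that $D_n$ lies in the required set.
\end{proof}

\section{Passing to wedges by explicit discs}

To keep track of the boundary behaviour, we put
$$K_x:=\{x'\in B:|x'-x|^2\le4d(x')\},\qquad \cH:=\{(x,\rho):x\in V\cap B,\ (x,\rho)\in\widehat{K_x}\}.$$
The points described in Proposition~\ref{alpha} belong to $\cH$. Let $S:=V$ if $V$ is regular. Otherwise let $S\subset V$ be any regular wedge with edge $E$ at $0$.

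\begin{Pro}\label{linear}
For each $\G'\Subset\G$ there exists $0<\eps<1$ such that $(x,\rho)\in\cH$ whenever
$$x\in S,\qquad |x|\le\eps,\qquad \rho\in\G',\qquad |\rho|\le\eps\, d_S(x).$$
\end{Pro}

\begin{proof}
Take $\G''\Subset\G$ containing $\G'\setminus\{0\}$ in its interior, and let $\beta$ be given by Proposition~\ref{alpha} for $\G''$. Fix a unit vector $v\in C$ and a number $1<\kappa<2/\beta$. On the half-plane $\Re\tau>0$ put $\phi(\tau):=\tau-\tau^\kappa$. Then
\begin{equation}\label{phi}
\Re\phi(\tau)\ge c|\tau|^\kappa\quad\text{for small }\tau,
\end{equation}
because $-\Re\tau^\kappa\ge c|\tau|^\kappa$ near the imaginary axis, while $\Re\tau$ dominates elsewhere.

We shall choose in turn a large $R$, a small $\eta$ and a much smaller $\eps$. The constants in $O(\cdot)$ will not depend on them. We may assume $\rho\ne0$ and write $\rho=\eta tb$ with $|b|=1$ and $t>0$. Since $t\le(\eps/\eta)d_S(x)\le\eps^2/\eta$, we have $q:=x-\phi(2t)v\in S$, and the round disc
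$$\Delta:=\{\tau\in\C:R|\tau|^2\le\eta(\Re\tau-t)\}$$
contains $2t$ in its interior. On $\Delta$ we have $t\le\Re\tau\le|\tau|\le\eta/R$.

Let $\Pi_q$ be as in Definition~\ref{regular} for $S$. It is close to the generic subspace $T_0E$. So there are $\tilde v,\tilde b\in i\Pi_q$ of size $O(1)$ with $\tilde v\equiv\Phi'(q)v$ and $\tilde b\equiv b$ modulo $\Pi_q$. Consider the analytic disc
$$A(\tau):=\Phi(x)+\rho+(\phi(\tau)-\phi(2t))\,\tilde v+\eta(\tau-2t)\,\tilde b,\qquad\tau\in\Delta,$$
for which $A(2t)=(x,\rho)$. We have $i\tilde v,i\tilde b\in\Pi_q$ and $\Phi(x)=\Phi(q)+\phi(2t)\Phi'(q)v+O(t^2)$. Hence
$$A(\tau)=\Phi(q)+e+(\Re\phi(\tau))\,\Phi'(q)v+\eta(\Re\tau-t)\,b+O(t^2)$$
with $e\in\Pi_q$, $e=O(|\tau|)$.

Write $A(\tau)=(x_\tau,\rho_\tau)$ and let $\tau\in\partial\Delta$. The second and third terms above are tangent to $M$ at $\Phi(q)$, so
$$\rho_\tau=\eta(\Re\tau-t)\,b+O(|\tau|^2)=R|\tau|^2b+O(|\tau|^2).$$
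Fix $R$ so large that this gives $\rho_\tau\in\G''$ and $|\rho_\tau|\le2R|\tau|^2$. By regularity, $\Phi(q)+e$ is within $O(|\tau|^2)$ of $S\subset V$. Projecting to $T$ and using \eqref{dist} and \eqref{phi}, we get for small $\eta$
$$d(x_\tau)\ge c\,\Re\phi(\tau)-O(|\tau|^2)\ge c|\tau|^\kappa,\qquad |x_\tau-x|=O(|\tau|).$$
Since $\kappa\beta<2$, for small $\eta$ Proposition~\ref{alpha} applies to $(x_\tau,\rho_\tau)$, and also $|x_\tau-x|^2\le\frac12d(x_\tau)$. Thus $A(\tau)$ lies in the hull of a set of points $x'\in B$ satisfying
$$|x'-x|^2\le2|x'-x_\tau|^2+2|x_\tau-x|^2\le4d(x').$$
So $A(\partial\Delta)\subset\widehat{K_x}$, and $A(2t)\in\widehat{K_x}$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $f$ and $f_k$ be as in Lemma~\ref{approx}, and note that $K_x\subset V\cup\{x\}$. If $Z\subset\cH$ is compact, then $K:=\bigcup_{(x,\rho)\in Z}K_x$ is a compact subset of $V\cap B$ and $Z\subset\widehat K$. Hence the $f_k$ converge uniformly on $Z$. Their limit is continuous on $\cH$, equal to $f$ on $V\cap B\subset\cH$, and holomorphic in the interior $\Omega$ of $\cH$. If $f$ is continuous up to $E$, the same argument applies to compact subsets of $\cH\cup(E\cap B)$ and gives continuity up to $E\cup V$. By Proposition~\ref{alpha}, $\overline\Omega$ contains a neighborhood of $0$ in $V$.

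It remains to find a wedge $V'\subset\cH$ with edge $E$ that satisfies (ii) and whose closure contains $S$ near $0$. For regular $V$ we then replace $\Omega$ by $V'$. Let $C_S$ be the interior of $C_0S$. If $\G=\cN$, apply Proposition~\ref{linear} with $\G'=\cN$ and take
$$V':=\{(x,\rho):x\in S,\ |x|<\eps,\ |\rho|<\eps\,d_S(x)\}.$$
By \eqref{dist} for $S$, it has the cone property for $\{(v,b):2|b|<\eps\,d_{C_S}(v)\}$, as required.

Otherwise $0\notin\G$, and we splice together the regions given by Proposition~\ref{linear} for the cones $\{\rho:d_\G(\rho)\ge2^{-k}|\rho|\}$, $k\ge1$. Let $\eps_k$ be the corresponding constants. Choose $0<\nu_k\le1$ with $\eps_k^{\nu_k}\ge1/2$, and put
$$\omega(s):=\sum_{k\ge1}2^{2-k}s^{\nu_k},\qquad m(s,t):=s\,\omega(s/t).$$
The function $\omega$ is continuous, concave and increasing, with $\omega(0)=0$ and $\omega(\eps_k)\ge2^{1-k}$. The function $m$ increases in $s$ and decreases in $t$. It is convex and homogeneous of degree one, hence subadditive. Define the open set
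$$V':=\{(x,\rho):x\in S,\ F(x,\rho)>0\},$$
where
$$F(x,\rho):=d_\G(\rho)-|\rho|\,\omega(|x|)-m(|\rho|,d_S(x)).$$
Given $(x,\rho)\in V'$, choose $k$ with $2^{-k}\le d_\G(\rho)/|\rho|\le2^{1-k}$. Then $F>0$ forces $|x|<\eps_k$ and $|\rho|<\eps_kd_S(x)$. Thus $V'\subset\cH$. For fixed $b\in\G$, all $x\in S$ near $0$ satisfy $(x,sb)\in V'$ for small $s>0$. So $\overline{V'}$ contains $S$ near $0$. As $V'$ misses $M$, also $E\subset\partial V'$ near $0$.

We claim that $V'$ has the cone property for
$$C':=\{(v,b):v\in C_S,\ F_0(v,b)>0\},\qquad F_0(v,b):=d_\G(b)-m\big(|b|,\tfrac12d_{C_S}(v)\big).$$
This completes the proof, since the open cone $C'$ is invariant under $T_0E$ and projects onto $\G$. Let $(x,\rho)\in V'$ and $(v,b)\in\Lambda\Subset C'$ be small and nonzero. Then $F_0(v,b)\ge c(|v|+|b|)$, and $x+v\in S$. Since $|\rho|\le d_S(x)\le|x|$, the concavity of $\omega$ gives
$$|\rho|\big(\omega(|x|+|v|)-\omega(|x|)\big)\le|v|\,\omega(|x|).$$
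Combining this with the superadditivity of $d_\G$ on $\G$, the subadditivity of $m$ and \eqref{dist} for $S$, we obtain
$$F(x+v,\rho+b)\ge F(x,\rho)+F_0(v,b)-(|v|+|b|)\,\omega(|x|+|v|).$$
The right-hand side is positive when $x$ and $v$ are small, which proves the claim.
\end{proof}

\end{document}
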